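# Tight bounds for weak colouring numbers and product structure of planar graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the maximum weak $r$-colouring number of a planar graph is $\Theta(r^3)$. This disproves the conjecture of Joret and Micek that it is $O(r^2\log r)$. More precisely, the maximum over planar graphs of maximum degree at most $\Delta$ is $\Theta(r^2\min\{r,\log\Delta\})$. For $K_t$-minor-free graphs of bounded degree it is $\Theta(r^2)$, improving a recent $O(r^4)$ bound of Dujmović, Hickingbotham, Morin and Wood. We also prove their conjecture that treewidth 3 is necessary in the product structure theorem, even for subcubic planar graphs.

## 1. Introduction

Given a linear ordering of the vertices of a graph $G$, a vertex $v$ *weakly $r$-reaches* $u$ if some $v$–$u$ path of length at most $r$ has $u$ as its least vertex. The *weak colouring number* $\operatorname{wcol}_r(G)$ is the minimum, over all orderings, of the largest number of vertices weakly $r$-reached by one vertex.

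### Planar graphs

Van den Heuvel, Ossona de Mendez, Quiroz, Rabinovich and Siebertz [9] proved that every planar graph satisfies
$$\operatorname{wcol}_r(G)\le \binom{r+2}{2}(2r+1).\tag{1}$$
Grohe et al. [8] gave a lower bound of $\Omega(r^2)$. Joret and Micek [11] improved it to $\Omega(r^2\log r)$ and conjectured that this is the true order. Hodor, La, Micek and Rambaud [10] proved the conjecture for planar graphs of bounded treewidth. Siebertz's survey [13] calls the general case one of the main open problems on these parameters. We show that (1) has the right order, and we determine the dependence on the maximum degree.

**Theorem 1.** *For every $k\ge1$ there is a planar graph $G$ with $\operatorname{wcol}_{104k}(G)\ge k^3-k$. Moreover, for all $r\ge1$ and $\Delta\ge3$, the maximum of $\operatorname{wcol}_r$ over planar graphs of maximum degree at most $\Delta$ is*
$$\Theta\big(r^2\min\{r,\log\Delta\}\big),$$
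*with absolute implied constants.*

In [10], the maximum weak colouring number of every proper minor-closed class is determined up to a factor $O(r)$, using lower-bound examples of bounded treewidth. Theorem 1 shows that such examples need not give the right exponent.

### Bounded degree

Dujmović, Hickingbotham, Morin and Wood [3] proved that $K_t$-minor-free graphs of maximum degree at most $\Delta$ satisfy $\operatorname{wcol}_r=O_{t,\Delta}(r^4)$. We obtain the optimal bound, under a weaker hypothesis.

A *layering* is a partition of the vertex set into sets $L_1,L_2,\dots$ such that every edge lies within one layer or joins consecutive layers. A graph has *layered treewidth* at most $w$ if it has a layering and a tree-decomposition in which every bag has at most $w$ vertices in each layer.

**Theorem 2.** *If $G$ has layered treewidth at most $w$ and maximum degree at most $\Delta$, where $\Delta\ge 2$, then for all $r\ge1$,*
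$$\operatorname{wcol}_r(G)=O\big(wr(r\log\Delta+\log w)\big).$$

Planar graphs have layered treewidth at most 3 [6]. So Theorem 2 and (1) give the upper bound in Theorem 1.

By [2], every $K_t$-minor-free graph of maximum degree at most $\Delta$ is a subgraph of a strong product $H\boxtimes P$, where $P$ is a path and $\operatorname{tw}(H)$ is bounded in terms of $t$ and $\Delta$. Its layered treewidth is then at most $\operatorname{tw}(H)+1$. Theorems 1 and 2 therefore give the following.

**Corollary 3.** *For fixed $t\ge5$ and $\Delta\ge3$, the maximum of $\operatorname{wcol}_r$ over $K_t$-minor-free graphs of maximum degree at most $\Delta$ is $\Theta(r^2)$.*

### Product structure

Every planar graph is a subgraph of $H\boxtimes P\boxtimes K_3$ with $\operatorname{tw}(H)\le3$ [4]. The main theorem of [3] gives the same conclusion for $K_t$-minor-free graphs of bounded degree, with a larger clique factor.

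Treewidth 3 was known to be necessary for planar graphs of unbounded degree [4]. For bounded degree, only treewidth 1 had been excluded [5]. The authors of [3] conjectured that treewidth 2 fails even for subcubic planar graphs. We prove this.

**Theorem 4.** *For every $c$ there is a subcubic planar graph that is not isomorphic to a subgraph of $H\boxtimes P\boxtimes K_c$ for any path $P$ and any graph $H$ of treewidth at most 2.*

Sections 2, 3 and 4 can be read independently.

### Notation

Graphs are finite and logarithms are binary. Connected sets are nonempty. We write $N^\rho[v]$ for the ball of radius $\rho$ around $v$. In a rooted tree, every vertex is its own ancestor and descendant.

Let $B_h$ be the complete binary tree of height $h$ together with, at each depth, a path through all vertices of that depth from left to right. These paths are the *rows*. This is the graph used in [5]. It is planar, has maximum degree at most 5, and has its leaves on the outer face. Its bounded faces have length 3 or 4. The *cone* $C_w$ is the subgraph induced by the descendants of $w$. It is a copy of some $B_{h'}$.

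Let $G$ be a plane graph of maximum degree at most 6. Replace each vertex $v$ by a path $X_v$ on at most four vertices, distributing the incident edges in their cyclic order, to obtain a subcubic planar graph $G^*$. A $u$–$v$ path of length $\rho$ in $G$ lifts to a path of length at most $4\rho+3$ between any vertex of $X_u$ and any vertex of $X_v$.

## 2. The lower bound

We first show that $B_h$ has quadratic weak colouring numbers, witnessed at a leaf. Since the leaves lie on one face, we can then gain another factor of $r$ without losing planarity.

The first lemma says that deleting vertices from $B_h$ increases distances only additively. The proof is a cycle-space argument of the kind used by Timár [14].

**Lemma 5.** *For every $Y\subseteq V(B_h)$, every component of $B_h-Y$ has diameter at most $2h+10|Y|$.*

*Proof.* Let $Q$ be a path in $B_h-Y$ between distinct vertices $x$ and $y$. Let $P$ be the $x$–$y$ path in the binary tree. We add edge sets modulo 2.

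The set $P+Q$ lies in the cycle space, so it is a sum of boundaries of bounded faces. Write this sum as $F_1+F_2$, where $F_1$ collects the faces incident with $Y$ and $F_2$ collects the others. Put
$$J=P+F_1=Q+F_2.$$
By the second expression, no edge of $J$ has an end in $Y$. At most $5|Y|$ bounded faces are incident with $Y$, and each has at most two edges with no end in $Y$. So the first expression gives $|J|\le2h+10|Y|$.

The vertices of odd degree in $J$ are exactly $x$ and $y$. Hence $J$ contains an $x$–$y$ path. ∎

**Lemma 6.** *For every $k\ge1$ and every ordering of $B_{5k}$, some leaf weakly $30k$-reaches at least $k^2$ vertices.*

*Proof.* Call the $2k+1$ rows of depths $3k,\dots,5k$ *low*. Call a pair $(w,Y)$ *admissible* if $w$ has depth at most $k$ and $|Y\cap C_w|\le2k$.

Let $(w,Y)$ be admissible. Some low row of $C_w$ avoids $Y$. Also, $C_w$ has at least $2^{2k}>2k$ disjoint descending paths that cross all its low rows, and one of these avoids $Y$. So all low rows of $C_w$ that avoid $Y$ lie in one component $K(w,Y)$ of $C_w-Y$. This component contains a leaf. By Lemma 5, applied to $C_w$, it has diameter at most $30k$.

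These components are nested in the following sense, provided that the pairs involved are admissible.

* If $Y\subseteq Y'$, then $K(w,Y')\subseteq K(w,Y)$. Indeed, a low row of $C_w$ avoiding $Y'$ lies in both.
* If $w'$ is a child of $w$, then $K(w',Y)\subseteq K(w,Y)$. Indeed, a low row of $C_w$ avoiding $Y$ contains a low row of $C_{w'}$.

Start with $w$ the root and $Y=\varnothing$, and perform $k$ rounds. Each round begins with $|Y\cap C_w|\le k$ and has two steps.

1. Repeat $k$ times: add to $Y$ the least vertex of the current component $K(w,Y)$.
2. Now $|Y\cap C_w|\le2k$. Replace $w$ by a child whose cone contains at most $k$ vertices of $Y$.

All pairs that occur are admissible, and at the end $|Y|=k^2$. Let $v$ be a leaf in the final component. Each $y\in Y$ is the least vertex of a connected subgraph that contains $v$ and has diameter at most $30k$. So $v$ weakly $30k$-reaches every $y\in Y$. ∎

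The next lemma is a variant of the recursive constructions in [8, 11] that lets us control degrees. Let $J$ be a graph with a root $o$, and let $S\subseteq V(J)$. Put $J_1=J$. Form $J_{i+1}$ from $J$ by adding, for each $v\in S$, a new copy of $J_i$ and an edge from $v$ to the root of that copy. The root of $J_{i+1}$ is $o$.

**Lemma 7.** *Let $a,e,f,g$ be positive integers. Suppose that*

* *in every ordering of $J$, some vertex of $S$ weakly $a$-reaches at least $f$ vertices;*
* *every vertex of $J$ is within distance $a$ of $o$, and every vertex of $S$ is within distance $e-1$ of $o$.*

*Then $\operatorname{wcol}_r(J_g)\ge g(f-1)$ for all $r\ge3a+2ge$.*

*Proof.* Every vertex of $J_i$ is within distance $a+(i-1)e$ of its root. We prove $\operatorname{wcol}_r(J_i)\ge i(f-1)$ by induction on $i\le g$. The case $i=1$ is immediate.

Fix an ordering of $J_{i+1}$, where $i<g$. For $u\in V(J)$, let $D_u$ consist of $u$ and the copy of $J_i$ attached to it, if there is one. Within $D_u$, every vertex is at distance at most $a+ge$ from $u$.

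Order $V(J)$ according to the vertices $\min D_u$. In this ordering, some $v\in S$ weakly $a$-reaches at least $f-1$ vertices $u\ne v$. For each such $u$, extend the witnessing path inside $D_v$ and $D_u$. This shows that, in the original ordering, every vertex of $D_v$ weakly $r$-reaches $\min D_u$.

By induction, some vertex of the copy attached to $v$ weakly $r$-reaches at least $i(f-1)$ vertices of that copy. It therefore reaches at least $(i+1)(f-1)$ vertices in total. ∎

**Proof of the lower bounds in Theorem 1.** Let $1\le b\le k$ be integers. Below the last row of $B_{5k}$, draw a second rooted tree whose leaves are the leaves of $B_{5k}$, in the same order. Choose it to have height at most $\lceil5k/b\rceil$ and at most $2^b$ children per vertex. Let $J$ be the resulting planar graph, let $o$ be the root of the second tree, and let $S$ be the set of leaves.

By Lemma 6, we can apply Lemma 7 with
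$$a=30k,\qquad e=\lceil5k/b\rceil+1,\qquad f=k^2,\qquad g=b.$$
Since $ge\le5k+2b\le7k$, we obtain
$$\operatorname{wcol}_{104k}(J_b)\ge b(k^2-1).$$
The graph $J_b$ consists of copies of $J$ joined by bridges, so it is planar. Its maximum degree is at most $\max\{5,2^b+1\}$. Taking $b=k$ proves the first assertion.

For the second assertion we may assume that $r$ is large. If $\Delta\ge5$, take $k=\lfloor r/104\rfloor$ and $b=\min\{k,\lfloor\log(\Delta-1)\rfloor\}$.

If $\Delta\in\{3,4\}$, use $B_{5k}^*$. Given an ordering of this graph, order $B_{5k}$ according to the vertices $\min X_v$, apply Lemma 6, and lift the witnessing paths. This gives $\operatorname{wcol}_{120k+3}(B_{5k}^*)\ge k^2$. ∎

For $K_{s,t}$-minor-free graphs, [10] gives the bounds $\Omega(r^{s-1}\log r)$ and $O(r^s\log r)$. The upper bound has the right exponent.

**Corollary 8.** *For fixed $t\ge s\ge3$, there are $K_{s,t}$-minor-free graphs with $\operatorname{wcol}_r=\Omega(r^s)$.*

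*Proof.* It suffices to treat $t=s$. The case $s=3$ is Theorem 1. Suppose that $G$ is $K_{s,s}$-minor-free and $\operatorname{wcol}_a(G)=f$. Form $J$ by adding a vertex $o$ adjacent to all of $S=V(G)$. Then $J$ is $K_{s+1,s+1}$-minor-free, and so is $J_a$, since $K_{s+1,s+1}$ is 2-connected. Lemma 7 with $e=2$ and $g=a$ gives $\operatorname{wcol}_{7a}(J_a)\ge a(f-1)$. The result follows by induction on $s$. ∎

## 3. The upper bound

Under the hypotheses of Theorem 2, a ball of radius $r$ has treewidth $O(wr)$ and $\Delta^{O(r)}$ vertices. So recursive balanced separation gives a good ordering of any one ball. The difficulty is to find a single ordering that works for all balls. We do this by balancing the separators with respect to weights given by a fixed-point equation.

These weights play the role of the radii in the circle-packing orderings of [12]. The sharing of weight between neighbouring groups of layers is in the spirit of fractional cascading [1].

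### 3.1 Weighted trees

Let $T$ be a rooted tree in which each node has at most two children. Let $T_t$ be the set of descendants of $t$. A *piece* is a set of the form $T_t$, or of the form $T_t\setminus T_{t'}$ with $t'$ a proper descendant of $t$.

Let $\nu:V(T)\to[0,\infty)$ be a weighting, extended additively to sets. Let $a_t\ge b_t$ be the weights of the two child subtrees of $t$, where a missing child contributes 0. Define
$$\hat\nu(t)=\nu(t)+b_t=\nu(T_t)-a_t.$$
The map $\nu\mapsto\hat\nu$ is continuous and order-preserving.

**Lemma 9.** $\sum_t\sqrt{\hat\nu(t)}\le3\sum_t\sqrt{\nu(t)}$.

*Proof.* Since $a_t\ge b_t$, we have $\sqrt{a_t+b_t}\le\sqrt{a_t}+\frac12\sqrt{b_t}$. Hence
$$\tfrac12\sqrt{b_t}\le\sqrt{\nu(t)}+\Big(\sqrt{a_t}+\sqrt{b_t}-\sqrt{\nu(T_t)}\Big).$$
Summed over $t$, the bracketed terms telescope to $-\sqrt{\nu(T)}\le0$. So $\sum_t\sqrt{b_t}\le2\sum_t\sqrt{\nu(t)}$. Finally, $\sqrt{\hat\nu(t)}\le\sqrt{\nu(t)}+\sqrt{b_t}$. ∎

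For an integer $i\ge0$, put $q_i(t)=\lfloor\nu(T_t)/2^i\rfloor$. Call $t$ *$(\nu,i)$-critical* if $q_i(t)\ge1$ and $q_i(t)>q_i(s)$ for every child $s$ of $t$. This notion comes from parallel tree contraction [7].

**Lemma 10.**

* **(a)** *If $\nu(t)\ge2^i$, or if $t$ is $(\nu,i+1)$-critical, then $t$ is $(\nu,i)$-critical.*
* **(b)** *A connected set $U\subseteq V(T)$ with no $(\nu,i)$-critical node lies in a piece of weight less than $2^i$.*
* **(c)** *Every connected set $U\subseteq V(T)$ lies in a piece of weight at most $\sum_{t\in U}\hat\nu(t)$.*
* **(d)** *A piece $U$ contains at most $2\nu(U)/2^i+2$ nodes that are $(\nu,i)$-critical.*

*Proof.* Part (a) follows from the definition and the identity $q_{i+1}=\lfloor q_i/2\rfloor$. From now on write $q=q_i$.

(b) Let $t$ be the top node of $U$. If $q(t)=0$, take $T_t$. Otherwise descend from $t$ through children with the same value of $q$ for as long as possible. We end at a critical node $t'$, so $t'\notin U$. Thus $U\subseteq T_t\setminus T_{t'}$. This piece has weight less than $2^i$ because $q(t)=q(t')$.

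(c) Descend from the top node $t$ of $U$, always entering a heaviest child subtree. Stop at the first node $t'\notin U$, or at a leaf if we never leave $U$. The sum of $\hat\nu$ over the visited nodes of $U$ telescopes to $\nu(T_t\setminus T_{t'})$ in the first case and to $\nu(T_t)$ in the second. The corresponding piece contains $U$.

(d) Write $U=T_t\setminus T_{t'}$. If $U=T_t$, omit $t'$ below and read $q(t')$ as 0. Let $\delta(s)$ be $q(s)$ minus the sum of $q$ over the children of $s$. This is a nonnegative integer, and
$$\sum_{s\in U}\delta(s)=q(t)-q(t')\le\nu(U)/2^i+1.$$
So the set $D=\{s\in U:\delta(s)>0\}$ has size at most $\nu(U)/2^i+1$.

Consider the tree formed by the nodes of $U\cup\{t'\}$ with $q\ge1$. Its leaves lie in $D\cup\{t'\}$, so at most $|D|$ of its nodes have two children in it. Every critical node of $U\setminus D$ is such a node. Hence $U$ has at most $2|D|$ critical nodes. ∎

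### 3.2 Choosing the weights

Fix a layering of $G$ and a tree-decomposition $(W_t:t\in V(T))$ witnessing layered treewidth at most $w$. By duplicating bags, we may assume that $T$ is rooted and each node has at most two children.

Group the layers into consecutive blocks $A_1,\dots,A_n$ of $r$ layers each, adding empty layers if needed. Put $A_0=A_{n+1}=\varnothing$. For $1\le j\le n$ and $t\in V(T)$, define the *chunk*
$$Q_j(t)=W_t\cap(A_{j-1}\cup A_j\cup A_{j+1}).$$
Each chunk has at most $3wr$ vertices. So at most $\beta:=3wr\Delta^{2r+1}$ vertices lie within distance $2r$ of it. Put $\varepsilon=(12\beta)^{-2}$.

For each vertex $u$, choose $j_u$ and $t_u$ with $u\in A_{j_u}\cap W_{t_u}$. Let $I(u)$ be the set of pairs $(j,t)$ such that $Q_j(t)$ meets $N^{2r}[u]$.

**Lemma 11.** *There are weightings $\nu_1,\dots,\nu_n:V(T)\to[1,\infty)$ such that*

* **(W1)** *$\nu_{j'}\le64\,\nu_j$ pointwise whenever $|j-j'|=1$;*
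* **(W2)** *$\nu_{j_u}(t_u)\ge\varepsilon\sum_{(j,t)\in I(u)}\hat\nu_j(t)$ for every vertex $u$.*

*Proof.* For a tuple $\nu=(\nu_1,\dots,\nu_n)$ of nonnegative weightings, put $\nu_0=\nu_{n+1}=0$ and define
$$\Phi(\nu)_j(t)=1+\frac{\nu_{j-1}(t)+\nu_{j+1}(t)}{64}+\varepsilon\sum_{u:\,(j_u,t_u)=(j,t)}\ \sum_{(j',t')\in I(u)}\hat\nu_{j'}(t').$$
The map $\Phi$ is continuous and order-preserving.

Write $\|\nu\|=\sum_{j,t}\sqrt{\nu_j(t)}$. Each pair $(j',t')$ belongs to at most $\beta$ of the sets $I(u)$. By subadditivity of the square root and Lemma 9,
$$\|\Phi(\nu)\|\le n|V(T)|+\tfrac14\|\nu\|+3\beta\sqrt\varepsilon\,\|\nu\|=n|V(T)|+\tfrac12\|\nu\|.$$
Thus the sequence $0,\Phi(0),\Phi^2(0),\dots$ is nondecreasing and its terms satisfy $\|\cdot\|\le2n|V(T)|$. It converges to a fixed point of $\Phi$, which has the required properties. ∎

### 3.3 Proof of Theorem 2

Define the *level* of the chunk $Q_j(t)$ to be the largest $i$ such that $t$ is $(\nu_j,i)$-critical. It exists because all weights are at least 1. The *level* of a vertex is the largest level of a chunk containing it. Order the vertices so that higher levels come first, breaking ties arbitrarily.

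Fix a vertex $v$, and put $j=j_v$ and $K=N^r[v]$. Then $K\subseteq A_{j-1}\cup A_j\cup A_{j+1}$. For a connected set $X\subseteq K$, let $T(X)$ be the set of nodes whose bags meet $X$. This set is connected in $T$, and $Q_j(t)$ meets $X$ for every $t\in T(X)$.

**Claim.** *If $T(X)$ lies in a piece $U$ with $\nu_j(U)\le2^{i+1}$, then $X$ contains $O(wr)$ vertices of level at least $i$.*

By Lemma 10(a), each such vertex lies in a chunk $Q_{j'}(t)$ for which $t$ is $(\nu_{j'},i)$-critical. Necessarily $|j'-j|\le2$ and $t\in U$. By (W1), $\nu_{j'}(U)\le64^2\cdot2^{i+1}$. So by Lemma 10(d) there are $O(1)$ such chunks, which proves the claim.

Put $\mu=\sum_{t\in T(K)}\hat\nu_j(t)$ and $i_0=\lfloor\log\mu\rfloor$. By Lemma 10(c) and the claim, $K$ has $O(wr)$ vertices of level at least $i_0$.

If $u\in K$ and $t\in T(K)$, then $(j,t)\in I(u)$. So (W2) gives $\nu_{j_u}(t_u)\ge\varepsilon\mu$. By Lemma 10(a), $u$ has level at least $\lfloor\log(\varepsilon\mu)\rfloor$. Hence at most $\log(1/\varepsilon)+1$ levels below $i_0$ occur in $K$.

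Suppose that $v$ weakly $r$-reaches a vertex of level $i<i_0$. Let $X$ be the union of all paths of length at most $r$ that start at $v$ and use only vertices of level at most $i$. Then $X$ is connected, and it contains every vertex of level $i$ that $v$ weakly $r$-reaches. No $t\in T(X)$ is $(\nu_j,i+1)$-critical, because $Q_j(t)$ meets $X$. By Lemma 10(b) and the claim, $X$ has $O(wr)$ vertices of level $i$.

In total, $v$ weakly $r$-reaches $O(wr\log(1/\varepsilon))=O(wr(r\log\Delta+\log w))$ vertices. ∎

This also completes the proof of Theorem 1.

## 4. Treewidth 3 is necessary

### 4.1 Thin covers

Throughout this section $c$ is a positive integer. A set $X\subseteq V(G)$ is *$c$-thin* if $|X\cap N^\rho[v]|\le c(\rho+1)$ for all vertices $v$ and integers $\rho\ge0$.

An *$(H,c)$-cover* of $G$ is a family $(V_x:x\in V(H))$ of $c$-thin sets such that

* each vertex of $G$ lies in at most $c$ of the sets, and
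* for every connected $X\subseteq V(G)$, the set $H(X):=\{x:V_x\cap X\ne\varnothing\}$ is connected in $H$.

For $S\subseteq V(H)$, write $V_S=\bigcup_{x\in S}V_x$. This set is $c|S|$-thin. A cover remains a cover if edges are added to $H$.

**Theorem 12.** *For every $c$ there is a planar graph of maximum degree at most 6 that has no $(H,c)$-cover with $\operatorname{tw}(H)\le2$.*

**Proof of Theorem 4 from Theorem 12.** Let $G$ be given by Theorem 12 for the constant $8c$. Suppose that $G^*\subseteq H\boxtimes P\boxtimes K_c$ with $\operatorname{tw}(H)\le2$. Let $V_x$ be the set of $v\in V(G)$ such that some vertex of $X_v$ has first coordinate $x$.

Each vertex lies in at most four of these sets. The connectivity condition holds because connected sets of $G^*$ project to connected sets of $H$. A ball of radius $\rho$ in $G$ lifts into a ball of radius $4\rho+3$ in $G^*$, which uses at most $8\rho+7$ vertices of $P$. So each $V_x$ is $8c$-thin. We have found an $(H,8c)$-cover of $G$, a contradiction. ∎

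To prove Theorem 12, we will force arbitrarily many sets of the cover to meet one ball of fixed radius. The basic tool is that a thin set can block a binary tree only near its root. Let $m(c)$ be the least positive integer $m$ with $c(m+2)2^{1-m}\le\frac14$.

**Lemma 13.** *Let $X$ be $c$-thin in $G$. Let $R\subseteq G$ be a complete binary tree that has no vertex of $X$ at depth less than $m(c)$. Then a uniformly random root-to-leaf path of $R$ meets $X$ with probability at most $\frac14$.*

*Proof.* With $m=m(c)$, the probability is at most $\sum_{i\ge m}c(i+1)2^{-i}=c(m+2)2^{1-m}$. ∎

### 4.2 Two lemmas about $B_D$

The next lemma adapts the treewidth-1 obstruction of Dujmović, Joret, Micek, Morin and Wood [5] to covers. Our proof follows their plan of repeatedly narrowing an antichain.

**Lemma 14.** *For every $c$ there is a $D$ such that $B_D$ has no $(F,c)$-cover with $F$ a forest.*

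*Proof.* Put $m=m(c)$, $s=c(m+1)$ and $D=3n$, where $n$ is large in terms of $c$. Suppose that such a cover exists. Since $B_D$ is connected, we may assume that $F$ is a tree.

*A large antichain.* Root $F$. Replacing each $V_x$ by its union with the set of the parent of $x$ gives a tree-decomposition of $B_D$. The first $n$ rows of $B_D$ contain an $\lfloor n/2\rfloor\times\lfloor n/2\rfloor$ grid as a minor. So some set $V_{x_0}$ contains $\Omega(n)$ vertices of depth less than $n$.

Among these vertices there is a chain or an antichain of size $\Omega(\sqrt n)$ in the ancestor order. From an antichain, take one child of each member. From a chain, take for each member a child that is not an ancestor of the lowest member. Either way we obtain an antichain $U_0$ of $\Omega(\sqrt n)$ vertices of depth at most $n$, whose parents lie in $V_{x_0}$.

*Narrowing the antichain.* For an edge $xy$ of $F$, say that a leaf $\ell$ of $B_D$ lies *beyond $(x,y)$* if $F(\{\ell\})$ is contained in the component of $F-xy$ that contains $y$. We claim the following.

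> For every $x\in V(F)$ and every $U\subseteq U_0$ with $|U|>4c$, there are a neighbour $y$ of $x$ and a set $U'\subseteq U$ of size at least $(|U|-4c)/(4c+1)$ such that, for each $u\in U'$, more than half of the leaves of $C_u$ lie beyond $(x,y)$.

Indeed, $|V_x|\le c(3n+1)\le4cn$. So one of the rows of depths $2n+1,\dots,3n$ contains at most $4c$ vertices of $V_x$. The descendants of the members of $U$ form disjoint intervals in this row, each with more than $2^n$ vertices. At most $4c$ of these intervals meet $V_x$. The others lie in the at most $4c+1$ segments left when $V_x$ is deleted from the row.

Choose a segment containing the most intervals, and let $U'$ be the corresponding subset of $U$. Let $K$ be the component of $B_D-V_x$ containing this segment. For $u\in U'$, all but at most $4cn<2^{n-1}$ vertices of its interval have cones disjoint from $V_x$, and these cones lie in $K$. Finally, $F(K)$ is connected and avoids $x$, so it lies in one component of $F-x$. This determines $y$ and proves the claim.

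*The contradiction.* As $n$ is large, we can apply the claim $s$ times, starting from $x_0$ and $U_0$. We obtain a walk $x_0,\dots,x_s$ in $F$ and a vertex $u\in U_0$ such that, for every $i<s$, more than half of the leaves of $C_u$ lie beyond $(x_i,x_{i+1})$. No leaf lies beyond both $(x,y)$ and $(y,x)$. So the walk never backtracks, and it is a path.

Let $u'\in V_{x_0}$ be the parent of $u$. If $\ell$ lies beyond $(x_{s-1},x_s)$, then every $u'$–$\ell$ path meets $V_{x_s}$. On the other hand, if $R$ is a path from $u'$ with at most $m+1$ vertices, then $F(R)$ is connected, contains $x_0$, and has at most $s$ nodes. Hence $R$ avoids $V_{x_s}$.

So $V_{x_s}$ avoids $u'$ and the first $m$ rows of $C_u$, but meets more than half of the descending paths from $u$ to the leaves. This contradicts Lemma 13. ∎

When $H$ has treewidth 2, Lemma 14 forces a small separator.

**Lemma 15.** *For all positive integers $c,m$ there is a $D\ge m$ with the following property. Let $(V_x)$ be an $(H,c)$-cover of $G$, where $H$ is chordal and $\operatorname{tw}(H)\le2$. Let $Z$ be a nonempty clique of $H$, and let $C\subseteq G-V_Z$ be a copy of $B_D$. Then there are a set $S\subseteq H(C)$ with $|S|\le2$ and a vertex $u$ of $C$ of depth at most $D-m$ such that*

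* *$V_S$ avoids the first $m$ rows of the cone of $u$, and*
* *$V_S$ meets every path in $G$ from $u$ to $V_Z$.*

*Proof.* Let $D'$ be given by Lemma 14 for the constant $2cm^2$, and put $D=D'+m$. Let $C'\cong B_{D'}$ be the part of $C$ of depth at most $D'$.

Let $A$ be the component of $H-H(C)$ containing $Z$. Let $F$ be the subgraph of $H$ induced by the neighbours of $A$ outside $A$. Then $V(F)\subseteq H(C)$. Moreover $F$ is a forest, since a cycle in $F$ together with $A$ would give a $K_4$ minor.

Call the components of $H-A-F$ *pockets*. For a pocket $Q$, the set $N(Q)$ of its neighbours outside $Q$ lies in $F$. This set is a clique. Otherwise, two nonadjacent members would be joined by shortest paths through $A$ and through $Q$, and these would form an induced cycle of length at least 4. As $F$ is a forest, $|N(Q)|\le2$.

Suppose that the conclusion fails. Let $Q$ be a pocket and let $u\in C'\cap V_Q$. For any path $R$ from $u$ to $V_Z$, the connected set $H(R)$ meets both $Q$ and $A$, so it meets $N(Q)$. Thus $u$ and $S=N(Q)$ satisfy the second condition and must violate the first. That is,
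$$V_{N(Q)}\text{ contains a descendant of }u\text{ fewer than }m\text{ levels below }u.\tag{2}$$
In particular $N(Q)\ne\varnothing$.

Root each component of $F$, and define $\phi:H(C')\to V(F)$ as follows. A vertex of $F$ maps to itself. A vertex of a pocket $Q$ maps to the deepest vertex of $N(Q)$. Adjacent vertices then have equal or adjacent images. Hence the sets
$$V'_x=V(C')\cap V_{\phi^{-1}(x)}\qquad(x\in V(F))$$
satisfy the connectivity condition for a cover of $C'$ indexed by $F$. Each vertex lies in at most $c$ of them.

Let $x'$ be the parent of $x$, or $x$ itself if $x$ is a root. By (2), every vertex of $V'_x$ is among the $m$ lowest ancestors of some vertex of $C\cap(V_x\cup V_{x'})$. So a ball of radius $\rho$ in $C'$ contains at most
$$m\cdot2c(\rho+m)\le2cm^2(\rho+1)$$
vertices of $V'_x$. We have found an $(F,2cm^2)$-cover of $C'$, contrary to the choice of $D'$. ∎

### 4.3 Proof of Theorem 12

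**Constants.** Put $m=m(3c)$, and let $D$ be given by Lemma 15 for $c$ and $m$. Put $M=c\,6^{m+1}+1$. Choose $n_0>D$ such that
$$2^{n-D-1}>3c(2n+m+1)\qquad\text{for all }n\ge n_0,\tag{3}$$
and put $d=2^{M+1}n_0$.

**The graph.** Take a plane square grid with $(30c+1)\times(30c+1)$ bounded faces, called *cells*. Subdivide each edge with $2^d$ new vertices, called *ports*. Call each subdivided edge a *side*, and call the resulting graph $\Gamma$. Choose an even integer $h\ge|V(\Gamma)|$ with $15ch\,2^{-h/2}\le\frac14$.

Inside each cell, do the following.

1. Place a copy of $B_{d+2+h}$.
2. Match its $4\cdot2^d$ vertices of depth $d+2$, from left to right, with the ports around the cell, in cyclic order starting at a corner. Write $\bar p$ for the partner of the port $p$ in this cell.
3. For each port $p$ of the cell, add a complete binary tree of height $h$ with root $p$. Its leaves are the leaves of the cone $C_{\bar p}$, in order, and its remaining vertices are new. Call it the *port tree* of $p$ in this cell.

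Let $G$ be the resulting graph. In each cell, the copy of $B_{d+2+h}$ can be drawn in a disc with its leaves on the boundary, and the port trees can be drawn in disjoint sectors around this disc. So $G$ is planar. Its maximum degree is 6.

Every vertex is within distance $d+2+2h\le3h$ of $\Gamma$, so $G$ has radius at most $4h$. Hence every $3c$-thin set has at most $15ch$ vertices.

Suppose that $(V_x)$ is an $(H,c)$-cover of $G$ with $\operatorname{tw}(H)\le2$. Fix a tree-decomposition of $H$ of width at most 2, and add edges to make every bag a clique. Now $H$ is chordal. Say that a set $S\subseteq V(H)$ *marks* a port $p$ if $V_S$ meets $N^m[p]$.

**Step 1: some bag $Z$ marks every port on some side.**

Suppose not. For each bag $Z$ we construct a connected set $Y_Z\subseteq V(G)\setminus V_Z$.

Call the last $h/2$ rows of the copy of $B_{d+2+h}$ in a cell its *low rows*. Call the cell *good* if one of its low rows avoids $V_Z$. Since $|V_Z|\le15ch$, at most $30c$ cells are not good. So there are a full horizontal line and a full vertical line of good cells. Call their union the *cross*.

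For every two cells of the cross that share a side, choose a port $p$ on that side that $Z$ does not mark. In each of the two cells, consider the following random path. It goes from $p$ through the port tree to a uniformly random leaf, and then up the binary tree of $C_{\bar p}$ through all the low rows.

By Lemma 13, the first part meets $V_Z$ with probability at most $\frac14$. The second part contains any given vertex with probability at most $2^{-h/2}$, so it meets $V_Z$ with probability at most $15ch\,2^{-h/2}\le\frac14$. We can therefore choose such a path avoiding $V_Z$.

Let $Y_Z$ be the union of the chosen paths and, for each cell of the cross, one low row avoiding $V_Z$. This set is connected.

The crosses of any two bags $Z,Z'$ share a cell. In that cell, the row chosen for $Z$ meets a path chosen for $Z'$. So the connected sets $H(Y_Z)$ pairwise intersect. By the Helly property for subtrees of a tree, some bag $Z$ meets all of them. In particular $Z$ meets $H(Y_Z)$, which contradicts $Y_Z\cap V_Z=\varnothing$. This completes Step 1.

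**Step 2: many disjoint separators.**

Fix a bag $Z$ and a side as in Step 1. We work in the copy of $B_{d+2+h}$ in one cell incident with this side. The partners of the ports on the side are the descendants at depth $d+2$ of a single vertex $w^*$ of depth 2.

For a descendant $w$ of $w^*$ of depth at most $d+2$, define its *rank* to be $d+2$ minus its depth. Let $\widehat C_w$ be the part of its cone of depth at most $d+2+m$.

If $w$ has rank $2n$, then $\widehat C_w\subseteq N^{2n+m}[w]$. The sets $\widehat C_{w'}$ for distinct $w'$ of the same rank are disjoint. So (3) gives the following.

> **(†)** Let $w$ have rank $2n$ with $n\ge n_0$, and let $X$ be $3c$-thin. Among any $2^{n-D-1}$ descendants $w'$ of $w$ of rank $n$, at least one has $\widehat C_{w'}\cap X=\varnothing$.

We construct vertices $w_0,\dots,w_M$, each a descendant of the previous one, with $w_i$ of rank $2^{M-i}n_0$. We also construct pairwise disjoint sets $S_1,\dots,S_M\subseteq V(H)$ of size at most 2. They will satisfy:

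* **(i)** $V_Z$ avoids $\widehat C_{w_0}$;
* **(ii)** for $1\le i\le M$, the set $V_{S_i}$ avoids $\widehat C_{w_i}$ and meets every path from $\widehat C_{w_i}$ to $V_Z$.

Obtain $w_0$ by applying (†) to $w^*$ and $V_Z$.

Suppose that $w_{i-1}$ has been chosen, with rank $2n$. Let $C\subseteq\widehat C_{w_{i-1}}$ consist of the first $D+1$ rows of its cone. By (i), Lemma 15 applies to $C$. It gives a set $S_i\subseteq H(C)$ and a vertex $u$. By (ii), $C$ avoids $V_{S_1},\dots,V_{S_{i-1}}$. So $S_i$ is disjoint from $S_1,\dots,S_{i-1}$.

The vertex $u$ has at least $2^{n-D}$ descendants of rank $n$. By Lemma 13, at least half of them are joined to $u$ by a tree path avoiding $V_{S_i}$. By (†), we can choose $w_i$ among these so that $\widehat C_{w_i}$ avoids $V_{S_i}$. Then $u$ and $\widehat C_{w_i}$ lie in the same component of $G-V_{S_i}$. Since $V_{S_i}$ meets every path from $u$ to $V_Z$, property (ii) holds for $i$.

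**Step 3: all the separators mark one port.**

Choose a port $p$ whose partner $\bar p$ is a descendant of $w_M$. Then $Z$ marks $p$. We claim that every $S_i$ also marks $p$.

Suppose that $S_i$ does not. Then $V_{S_i}$ avoids the first $m$ levels of the port tree of $p$. It also avoids the first $m$ rows of $C_{\bar p}$, since these lie in $\widehat C_{w_i}$.

Choose a common leaf $\ell$ of these two trees uniformly at random. By Lemma 13, the tree paths from $p$ to $\ell$ and from $\bar p$ to $\ell$ each meet $V_{S_i}$ with probability at most $\frac14$. So some $\bar p$–$p$ path avoids $V_{S_i}$. From $p$ we can continue to $V_Z$ inside $N^m[p]$, still avoiding $V_{S_i}$. This contradicts (ii) and proves the claim.

The sets $S_1,\dots,S_M$ are disjoint, so $|H(N^m[p])|\ge M$. But $N^m[p]$ has at most $6^{m+1}$ vertices, and each lies in at most $c$ sets of the cover. Hence $M\le c\,6^{m+1}$, a contradiction. This proves Theorem 12, and with it Theorem 4. ∎

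## References

1. B. Chazelle and L. J. Guibas. Fractional cascading: I. A data structuring technique. *Algorithmica* 1 (1986).
2. V. Dujmović, L. Esperet, P. Morin, B. Walczak and D. R. Wood. Clustered 3-colouring graphs of bounded degree. *Combin. Probab. Comput.* 31 (2022).
3. V. Dujmović, R. Hickingbotham, P. Morin and D. R. Wood. Treewidth 3 in the product structure theorem for bounded degree graphs in minor-closed classes. arXiv:2611.24544 (2026).
4. V. Dujmović, G. Joret, P. Micek, P. Morin, T. Ueckerdt and D. R. Wood. Planar graphs have bounded queue-number. *J. ACM* 67 (2020).
5. V. Dujmović, G. Joret, P. Micek, P. Morin and D. R. Wood. Bounded-degree planar graphs do not have bounded-degree product structure. *Electron. J. Combin.* 31 (2024); arXiv:2212.02388.
6. V. Dujmović, P. Morin and D. R. Wood. Layered separators in minor-closed graph classes with applications. *J. Combin. Theory Ser. B* 127 (2017).
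7. H. Gazit, G. L. Miller and S.-H. Teng. Optimal tree contraction in the EREW model. In *Concurrent Computations*, Plenum (1988).
8. M. Grohe, S. Kreutzer, R. Rabinovich, S. Siebertz and K. Stavropoulos. Coloring and covering nowhere dense graphs. *SIAM J. Discrete Math.* 32 (2018).
9. J. van den Heuvel, P. Ossona de Mendez, D. Quiroz, R. Rabinovich and S. Siebertz. On the generalised colouring numbers of graphs that exclude a fixed minor. *European J. Combin.* 66 (2017).
10. J. Hodor, H. La, P. Micek and C. Rambaud. Centered colorings and weak coloring numbers in minor-closed graph classes. arXiv:2603.13097 (2026).
11. G. Joret and P. Micek. Improved bounds for weak coloring numbers. *Electron. J. Combin.* 29 (2022), P1.60.
12. J. Nederlof, Mi. Pilipczuk and K. Węgrzycki. Bounding generalized coloring numbers of planar graphs using coin models. *Electron. J. Combin.* 30 (2023), P3.33.
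13. S. Siebertz. On the generalized coloring numbers. arXiv:2501.08698.
14. Á. Timár. Boundary-connectivity via graph theory. *Proc. Amer. Math. Soc.* 141 (2013).
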